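\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficient learning of Gaussian mixtures under compact group invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a high-dimensional signal from noisy copies, each moved by a random element of a compact Lie group. Let $N$ be the number of Fourier coefficients and $s$ the signal-to-noise ratio at the highest frequencies. For well-conditioned signals in high noise, we show that the sample complexity is $s^{-3}/N$ up to logarithmic factors, for every group. If the spectrum of the signal decays at a critical rate or faster, a polynomial-time version of frequency marching attains this bound. This covers the unprojected model of cryo-electron microscopy with a Gaussian signal and enough radial shells. If the spectrum is flat, our algorithm uses $s^{-3}/\sqrt N$ samples, and we prove that low-degree polynomials cannot do better, whatever the group. The upper bounds rest on a description of the geometry of the third moment that is uniform in the dimension.
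\end{abstract}

\section{Introduction}

An electron microscope sees each copy of a molecule once, in an orientation that nobody controls, and through noise much stronger than the signal. The usual abstraction of this situation is the orbit recovery model. A compact Lie group $G$, possibly finite, acts on $\R^d$ by isometries, and one observes
\begin{equation}\label{model}
Y_i=g_i\theta^*+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where the $g_i$ are uniform on $G$, the $\varepsilon_i$ are standard Gaussian, and all are independent. A noise level $\sigma$ is absorbed by dividing $\theta^*$ by $\sigma$. The law $\PP_{\theta^*}$ of $Y_i$ is a Gaussian mixture whose centers form the orbit of $\theta^*$, so the error is measured by $\rho(\theta,\theta')=\min_{g\in G}\|g\theta-\theta'\|$.

Much is known when $d$ is fixed. Brunel \cite{Bru} found the pointwise rates of the maximum likelihood estimator for finite groups from the local geometry of the likelihood. In high noise the sample size scales like $\sigma^{2k}$, where $k$ is the number of moments that identify the orbit \cite{BNR,BBKNPW}. For generic signals $k=3$ in the main examples \cite{PWBRS,FLSWX,BEKK,BBEKKS}. These results leave open the dependence on the dimension, which is very large in applications. They also do not say whether an efficient algorithm can be optimal, a question raised in \cite{BBKNPW}. The likelihood does have spurious local maxima \cite{FSWW}.

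Less is known when the dimension grows. For cyclic shifts, Romanov, Bendory and Ordentlich \cite{RBO} found the noise level at which the shifts become harmless, using an estimator that takes exponential time. For the circle, Dou, Fan and Zhou \cite{DFZ} determined the minimax risk. In high noise their result requires, in our notation, $n\gtrsim s^{-3}\log N$, so that each entry of the third moment can be estimated on its own. For $SO(3)$, the natural method is frequency marching, which solves for high frequencies from lower ones \cite{BGPS,BBKNPW}. Its errors compound, and Liu and Moitra \cite{LM} obtained quasi-polynomial guarantees for it, for a function on a single sphere.

In this work, we treat all compact Lie groups at once. We consider band-limited signals with $N$ Fourier coefficients, where the $j$-th coefficient has power of order $s(N/j)^{\alpha/3}$. The exponent $\alpha\in[0,3)$ measures smoothness; Section~\ref{sec:rates} gives the exact definition. In the high-noise regime $s\le 1/N$, the numbers of samples needed for a small relative error are as follows, up to logarithmic factors.
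\begin{center}
\begin{tabular}{l|c|c|c}
 & best estimator & polynomial-time algorithm & low-degree lower bound\\
 & (Theorem~\ref{thm:stat}) & (Theorem~\ref{thm:alg}) & (Corollary~\ref{cor:gap})\\ \hline
$1\le\alpha<3$ & $s^{-3}N^{-1}$ & $s^{-3}N^{-1}$ & \\
$1/2\le\alpha<1$ & $s^{-3}N^{-1}$ & $s^{-3}N^{-\alpha}$ & \\
$0<\alpha<1/2$ & $s^{-3}N^{-1}$ & $s^{-3}N^{-1/2}$ & $s^{-3}N^{-1/2-\alpha}$\\
$\alpha=0$ & $s^{-3}N^{-1}$ & $s^{-3}N^{-1/2}$ & $s^{-3}N^{-1/2}$
\end{tabular}
\end{center}
The first row is our main result: for smooth enough signals, orbit recovery can be solved in polynomial time at the information-theoretic limit. At that sample size, a typical entry of the empirical third moment has a signal-to-noise ratio of about $1/N$. A white Gaussian signal on concentric spheres has $\alpha=1$, so it is covered. The last row shows that some smoothness is needed, for every group, as far as low-degree polynomials are concerned. We do not determine the computational threshold for $0<\alpha<1$.

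Several ingredients come from earlier work. The cubic objective that we maximize extends the phase optimization of \cite{BBMZS}. Our initialization contracts two copies of a tensor, as in tensor PCA \cite{HSS}, and rounds the result by the method of \cite{MSS,SS}. The low-degree bound starts from the cumulant inequality of Schramm and Wein \cite{SW} and conditions the cumulants, as is done in \cite{EGV} for mixtures with unrelated centers. There are two new ingredients. One is a rigidity theorem for the cubic objective, which makes frequency marching correct its own errors. The other is a count of the cumulant diagrams that is valid for non-commutative and continuous groups.

Section~\ref{sec:geometry} describes the geometry of the third moment. Section~\ref{sec:rates} contains the algorithm and the lower bounds, and Section~\ref{sec:examples} applies them to specific groups. The lemmas are proved in the appendix.

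\paragraph{Notation}
We write $dg$ for the Haar probability measure and $T_k(x)=\int(gx)^{\otimes k}dg$, and we view $T_2(x)$ as a matrix. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or a tensor, and the operator norm of a linear map. If $S$ is a symmetric $3$-tensor, $S(x)$ is the matrix $S(x,\cdot,\cdot)$ and $S(x,x)$ is the vector $S(x,x,\cdot)$. A linear map is equivariant if it commutes with $G$.

Positive constants $c,C$ may change from line to line. They may depend on $G$ if $\dim G>0$, but they never depend on $G$ if $G$ is finite. Running times count arithmetic operations and singular value decompositions over $\R$. The action is given by the matrices of a basis of the Lie algebra and of one element per connected component. Integrals over $G$ are then projections onto invariant tensors, which linear algebra computes.

\section{Geometry of the third moment}\label{sec:geometry}

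Fix a bi-invariant metric on $G$, and let $G$ act on real functions by left translation. An irreducible complex representation $\pi$ has a dimension $d_\pi$, a character $\chi_\pi$, and a Laplace eigenvalue $|\pi|^2$. Let $V_\ell\subset L^2(G)$ be the sum of the Laplace eigenspaces with eigenvalue at most $\ell^2$. Let $P_\ell$ be the projection onto $V_\ell$, and set
\[
N_\ell=\dim V_\ell=\sum_{|\pi|\le\ell}d_\pi^2,\qquad \delta^\ell=\sum_{|\pi|\le \ell}d_\pi\chi_\pi,\qquad \delta_g^\ell=g\delta^\ell .
\]
If $G$ is finite, $V_\ell=L^2(G)$ for all $\ell$. In this section we drop the index $\ell$. For $f\in V$ we have $\ip f{\delta_g}=f(g)$. Moreover $\|\delta_g\|^2=N$ and $T_2(\delta)=I$, and the tensor $T=T_3(\delta)$ satisfies $T(f_1,f_2,f_3)=\int f_1f_2f_3$.

For a vector $x$ in any representation, let $R_xf=\int f(g)\,gx\,dg$. Then $R_xR_x^\top=T_2(x)$. For $w\in V$, the map $R_w$ is the convolution $f\mapsto f*w$. The correspondence $w\mapsto R_w$ is a bijection from $V$ to the equivariant operators on $V$. It satisfies $R_w\delta=w$ and $\ip w{w'}=\Tr(R_w^\top R_{w'})$. We shall see that, once the second moment is known, orbit recovery amounts to maximizing
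\[
F(w)=\int w^3=\ip{T}{R_w^{\otimes3}T}\qquad\text{over the convex set}\qquad \K=\{w\in V:\|R_w\|\le1\}.
\]
For $w,w'\in\K$, one has $\|w\|\le\sqrt N$ and $\|w\|_\infty\le N$, and hence
\begin{equation}\label{basic}
|F(w)|\le F^*:=F(\delta)=\|T\|^2\le N^2,\qquad |F(w)-F(w')|\le3N^{3/2}\|w-w'\|.
\end{equation}
The quantity $\gap(w)=\max_{w'\in\K}\ip{w'-w}{w^2}$ vanishes exactly at the stationary points of $F$ on $\K$.

\begin{theorem}\label{thm:geometry}
\begin{enumerate}
\item[(i)] For every $\eta>0$, there are $\epsilon>0$ and $\ell_0$ such that, for all $\ell\ge\ell_0$ and $w\in\K$,
\[
F(w)\ge F^*-\epsilon N^2\quad\Longrightarrow\quad\rho(w,\delta)\le\eta\sqrt N .
\]
\item[(ii)] There are $\eta_0>0$ and $\ell_0$ such that, for all $\ell\ge\ell_0$ and $w\in\K$,
\[
\rho(w,\delta)\le\eta_0\sqrt N\quad\Longrightarrow\quad F^*-F(w)\le CN\sqrt{\gap(w)} .
\]
\end{enumerate}
\end{theorem}

The point is that no constant depends on $\ell$. Part (i) can be read as a stable form of Tannaka duality, or as a linearity test in the sense of \cite{BLR}. The proof uses two lemmas, in which $\Omega$ denotes convolution with $\delta^2$ on $V$. Since $\delta^2$ is a symmetric class function, $\Omega$ is a scalar on each isotypic component, and so it commutes with all equivariant operators.

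\begin{lemma}\label{lem:harmonic}
Let $\ell$ be large enough.
\begin{enumerate}
\item[(i)] Products of two elements of $V_\ell$ lie in $V_{2\ell}$. If $\dim G>0$, then $N_\ell\sim c\,\ell^{\dim G}$ as $\ell\to\infty$.
\item[(ii)] There is a set $G_\ell\subset G$ of at most $CN_\ell$ points such that $\|f\|_\infty\le2\max_{G_\ell}|f|$ for all $f\in V_\ell$.
\item[(iii)] $cN I\preceq\Omega\preceq NI$. In particular, $F^*=\Tr\,\Omega\ge cN^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:blowup}
Let $\dim G>0$ and let $\ell\to\infty$ along a sequence. If $w\in\K$ satisfies $\max w\ge cN$ and $\|P(w^2)-\Omega w\|=o(N^{3/2})$, then $\max w/N\to1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
(i) For $w\in\K$ with $F(w)>0$, we have $F(w)\le N\max w$ and $\|w-\delta_g\|^2\le2N-2w(g)$. If $G$ is finite, then $F^*=N^2$ and the claim follows.

Otherwise, it suffices to show that $\max w/N\to1$ whenever $\ell\to\infty$ and $F(w)\ge F^*-o(N^2)$. Lemma~\ref{lem:harmonic}(iii) gives $\max w\ge cN$. The invariant tensors $(R_w^\top\otimes R_w^\top\otimes I)T$ and $(I\otimes I\otimes R_w)T$ have norms at most $\|T\|$, and their inner product is $F(w)$. So their difference $S$ satisfies $\|S\|=o(N)$. Also $S(\delta,\delta,\cdot)=P(w^2)-\Omega w$. For a unit vector $y$, invariance gives
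\[
|S(\delta,\delta,y)|\le\|S\|\,\Big\|\int\delta_g\otimes\delta_g\otimes gy\,dg\Big\|=\|S\|\Big(\int\delta(g)^2\ip y{gy}\,dg\Big)^{1/2}\le\|S\|\sqrt N .
\]
Hence Lemma~\ref{lem:blowup} applies.

(ii) After a translation, $\|w-\delta\|\le\eta_0\sqrt N$. Let $y=P(w^2)$. By Young's inequality, $\|R_y-\Omega\|\le\|w^2-\delta^2\|_{L^1}\le2\eta_0N$. Thus $R_y=\Omega(I+E)$ with $\|E\|\le C\eta_0$. If $\eta_0$ is small, the polar decomposition $R_y=O|R_y|$ therefore satisfies $|R_y|\succeq cNI$ and $\|O-I\|\le1/2$. The vector $u=O\delta$ maximizes $\ip\cdot y$ over $\K$. The symmetric part of $I-R_w^\top O$ is positive semidefinite, so
\begin{equation}\label{strong}
\gap(w)=\Tr\big((I-R_w^\top O)|R_y|\big)\ge cN\,(N-\ip wu)\ge\tfrac c2N\|w-u\|^2 .
\end{equation}

Write $O=e^J$, where $J$ is equivariant and skew-symmetric with $\|J\|\le\pi/6$. By the spectral theorem,
\[
\varphi(t):=F(e^{tJ}\delta)=\ip T{(e^{tJ})^{\otimes3}T}=\int\cos(tx)\,\nu(dx)
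\]
for a positive measure $\nu$ on $[-\pi/2,\pi/2]$. So $\varphi$ is concave on $[0,1]$, and
\[
F^*-F(u)\le-\varphi'(1)=-3\ip{Ju}{u^2}.
\]
Now $\ip{Ju}{w^2}=\Tr(O^\top J^\top O|R_y|)=0$, because this is the trace of a skew-symmetric matrix times a symmetric one. Hence $F^*-F(u)\le3\|Ju\|\,\|u^2-w^2\|\le6N^{3/2}\|u-w\|$. We conclude by \eqref{basic} and \eqref{strong}.
\end{proof}

As a consequence, noisy gradient ascent turns a fixed accuracy into any better one, in a number of steps that does not depend on $\ell$.

\begin{corollary}\label{cor:ascent}
There is $\epsilon_0>0$ with the following property. For every $\eta>0$, there are $k\ge6/\epsilon_0$ and $\ell_0$ such that, if $\ell\ge\ell_0$, $w_0\in\K$, $F(w_0)\ge F^*-\epsilon_0N^2$ and
\[
w_{j+1}=\mathsf{Proj}_\K\Big(w_j+\frac{\hat y_j}{2N}\Big),\qquad\|\hat y_j-P(w_j^2)\|\le\frac{N^{3/2}}{k^2}\qquad(0\le j<k),
\]
then $\rho(w_k,\delta)\le\eta\sqrt N$.
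\end{corollary}

\begin{proof}
Let $2\epsilon_0$ be the value of $\epsilon$ given by Theorem~\ref{thm:geometry}(i) for $\eta_0$, and let $h_j=w_{j+1}-w_j$. The projection satisfies $\ip{\hat y_j-2Nh_j}{w-w_{j+1}}\le0$ for all $w\in\K$. The gradient $3P(w^2)$ of $F$ is $6N$-Lipschitz on $\K$, and $\K$ has diameter at most $2\sqrt N$. Taking first $w=w_j$ and then an arbitrary $w$, we get
\[
F(w_{j+1})\ge F(w_j)+3N\|h_j\|^2-6N^2/k^2,\qquad \gap(w_j)\le5N^{3/2}\|h_j\|+2N^2/k^2 .
\]
Thus $F$ decreases by at most $6N^2/k\le\epsilon_0N^2$ in total, and all iterates satisfy $\rho(w_j,\delta)\le\eta_0\sqrt N$. Since $|F|\le N^2$, some $j$ has $\|h_j\|^2\le3N/k$. For this $j$, Theorem~\ref{thm:geometry}(ii) gives $F^*-F(w_j)\le CN^2k^{-1/4}$. The same bound then holds for $w_k$, with a larger $C$. It remains to take $k$ large and use Theorem~\ref{thm:geometry}(i).
\end{proof}

\section{Statistical and computational rates}\label{sec:rates}

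Fix $A\ge1$ and $\alpha\in[0,3)$, with $\alpha=0$ if $G$ is finite. From now on, constants may also depend on $A$ and $\alpha$. Let $L$ be a band limit, and set
\[
N=N_L,\qquad b_\ell=(N/N_\ell)^{\alpha/3},\qquad b_\pi=b_{|\pi|}.
\]
We assume that $\C^d$ contains exactly the representations $\pi$ with $|\pi|\le L$, with multiplicities $m_\pi$ such that $d_\pi\le m_\pi\le Ab_\pi d_\pi$. The simplest case is $\R^d=V_L$.

On the isotypic component of $\pi$, the matrix $T_2(\theta)$ has rank at most $d_\pi^2$. Let $\Theta(s)$ be the set of all $\theta$ for which, for every $\pi$, this rank equals $d_\pi^2$ and the nonzero eigenvalues lie in $[sb_\pi,Asb_\pi]$. If $\R^d=V_L$, these eigenvalues are the squared singular values of the Fourier coefficient $\hat\theta(\pi)$. A comparison with an integral gives
\begin{equation}\label{weights}
\sum_{\pi:\,N_{|\pi|}\le uN}d_\pi^2b_\pi\le CNu^{1-\alpha/3},\qquad 0<u\le1 .
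\end{equation}
In particular, $d\le CN$, and $sN\le\|\theta\|^2\le CsN$ on $\Theta(s)$.

\begin{theorem}\label{thm:alg}
Let $\gamma=\min\{1,\max\{1/2,\alpha\}\}$ and $\eta>0$. There are a constant $C_\eta$ and a randomized algorithm with running time $C_\eta nN^C$ such that the following holds. If $N\ge C_\eta$, $s\le N^{-1/2}$ and
\[
n\ge C_\eta(\log N)^C\big(s^{-2}+s^{-3}N^{-\gamma}\big),
\]
then for every $\theta^*\in\Theta(s)$, the output satisfies $\rho(\hat\theta,\theta^*)\le\eta\|\theta^*\|$ with probability at least $1-1/N$.
\end{theorem}

The proof uses three lemmas. The first one removes the second moment.

\begin{lemma}\label{lem:whiten}
Let $\epsilon\le1/4$ and $s\le1$. From $C\epsilon^{-2}(\log N)^Cs^{-2}$ observations, one can compute an invariant subspace $E\subset\R^d$ and equivariant maps $W:\R^d\to E$ and $W':E\to\R^d$. With probability at least $1-N^{-2}$, there is an equivariant isometry identifying $E$ with $V_L$, under which:
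\begin{enumerate}
\item[(i)] $W\theta^*=B\delta^L$ for an equivariant $B$ with $\|B-I\|\le\epsilon$;
\item[(ii)] $WW^\top\preceq2(sb_\pi)^{-1}I$ on the isotypic component of $\pi$;
\item[(iii)] if $w\in\K_L$ and $\rho(w,\delta^L)\le\eta\sqrt N$ with $\eta\le1$, then $\rho(W'w,\theta^*)\le C(\sqrt\epsilon+\eta^{1-\alpha/3})\|\theta^*\|$.
\end{enumerate}
\end{lemma}

The isometry is unknown, and we use it only in the analysis. The algorithm needs only $P_\ell$ and the projection onto $\K_\ell=\{w\in V_\ell:\|T_2(w)\|\le1\}$. Both are determined by the action of $G$ on $E$: the projection multiplies $w$ by $\min\{1,T_2(w)^{-1/2}\}$.

Let $\ell\le L$ and $\lambda\le sb_\ell/2$. By (ii), we can add independent noise to $\sqrt\lambda P_\ell WY_i$ and obtain samples
\begin{equation}\label{reduced}
X_i=\sqrt\lambda\,B\delta^\ell_{g_i}+\xi_i,\qquad\xi_i\text{ standard Gaussian in }V_\ell .
\end{equation}
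Let $H(x)$ be the third Hermite tensor, so that $\E H(x+\xi)=x^{\otimes3}$, and let $\bar H(x)=\int H(gx)\,dg$. From a batch of $n'$ samples, we form
\[
\hat T=\frac1{n'\lambda^{3/2}}\sum_i\bar H(X_i),\qquad\text{whose mean is}\qquad T_B=B^{\otimes3}T .
\]
For symmetric tensors $S,S'$ and an orthonormal basis $(e_j)$ of $V_\ell$, set $S\diamond S'=\sum_jS(e_j)\otimes S'(e_j)$. This is an operator on $V_\ell\otimes V_\ell$. For a random matrix $Z$, write $\|Z\|_q=(\E\|Z\|^q)^{1/q}$. The symbol $\lesssim$ hides a factor $C(q+\log N)^C$.

\begin{lemma}\label{lem:noise}
Let $q\ge2$, $\lambda\le1$ and $\tau=(n'\lambda^3)^{-1/2}$. Let $\hat T$ and $\hat T'$ come from independent batches.
\begin{enumerate}
\item[(i)] For each $y\in V_\ell$, $\ \|(\hat T-T_B)(y)\|_q\lesssim\tau(1+\sqrt{\lambda N_\ell})\|y\|$.
\item[(ii)] If $\lambda\le N_\ell^{-1/2}$, then $\|\hat T\diamond\hat T'-T_B\diamond T_B\|_q\lesssim\tau N_\ell^{3/4}+\tau^2N_\ell^{1/2}$.
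\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:round}
Let $\ell\le L$ be large enough, and let $M_0$ be the compression of $T\diamond T$ to $V_{\ell/2}\otimes V_{\ell/2}$. For every $\eta'>0$ there is $\epsilon'>0$ such that the following holds. Given $M$ with $\|M-M_0\|\le\epsilon'N_\ell$, one can compute in time $N^{C_{\eta'}}$ a list of elements of $\K_{\ell/2}$. With probability at least $1-N^{-2}$, it contains some $w$ with $\rho(w,\delta^{\ell/2})\le\eta'\sqrt{N_{\ell/2}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\eta_1\le\epsilon_0/6$ so small that the term $C\eta_1^{1-\alpha/3}$ in Lemma~\ref{lem:whiten}(iii) is at most $\eta/2$. Let $k$ and $\ell_0$ be given by Corollary~\ref{cor:ascent} for $\eta_1$. By Lemma~\ref{lem:harmonic}(i), after increasing $\ell_0$, there is $t>0$ such that $N_{(1+t)\ell}-N_\ell\le\eta_1^2N_\ell$ for all $\ell\ge\ell_0$. Since $N\ge C_\eta$, we may assume that $L\ge2\ell_0$.

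Apply Lemma~\ref{lem:whiten} with a small enough constant $\epsilon$. We shall use Lemma~\ref{lem:noise} with $q=C\log N$ and Markov's inequality, so that each of its bounds fails with probability at most a large negative power of $N$.

\emph{Step 1: Gradients.} Let $w\in\K_\ell$, and take a fresh batch with $\lambda=\min\{1,sb_\ell/2\}$. The vector $\hat T(w,w)$ has mean $BP_\ell((B^\top w)^2)$, which is within $C\epsilon N_\ell^{3/2}$ of $P_\ell(w^2)$. By Lemma~\ref{lem:noise}(i), its fluctuation is $\lesssim\tau(1+\sqrt{\lambda N_\ell})N_\ell$. So it has the accuracy required in Corollary~\ref{cor:ascent} as soon as $n'$ exceeds $C_\eta(\log N)^C$ times
\begin{equation}\label{costmarch}
\lambda^{-3}N_\ell^{-1}+\lambda^{-2}\le C\big(s^{-3}N^{-\alpha}N_\ell^{\alpha-1}+s^{-2}\big).
\end{equation}

\emph{Step 2: Initialization.} Let $\ell=L$ if $\alpha\le1/2$, and $\ell=2\ell_0$ otherwise. Take two fresh batches with $\lambda=\min\{N_\ell^{-1/2},sb_\ell/2\}$, and let $M$ be the compression of $\hat T\diamond\hat T'$ to $V_{\ell/2}\otimes V_{\ell/2}$.

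The operator $T_B\diamond T_B$ equals $(B\otimes B)\mathcal M(B\otimes B)^\top$, where $\mathcal M$ is the compression to $V_\ell\otimes V_\ell$ of multiplication by the function $(g,h)\mapsto\ip{B\delta^\ell_g}{B\delta^\ell_h}$. This function is uniformly within $3\epsilon N_\ell$ of $\ip{\delta^\ell_g}{\delta^\ell_h}$. Hence $\|T_B\diamond T_B-T\diamond T\|\le C\epsilon N_\ell$. By Lemma~\ref{lem:noise}(ii), we can apply Lemma~\ref{lem:round} with $\eta'=\epsilon_0/6$ as soon as $n'$ exceeds $C(\log N)^C$ times
\begin{equation}\label{coststart}
\lambda^{-3}N_\ell^{-1/2}\le N_\ell+8s^{-3}N^{-\alpha}N_\ell^{\alpha-1/2}.
\end{equation}
The exponent of the running time depends on $\epsilon_0$, and not on $\eta$.

Now work at scale $\ell/2$. By \eqref{basic}, some $w$ in the list has $F(w)\ge F^*-\epsilon_0N_{\ell/2}^2/2$. With one more batch, Step 1 estimates $F(w)=\ip w{P_{\ell/2}(w^2)}$ within $\epsilon_0N_{\ell/2}^2/4$, simultaneously for all $w$ in the list. The element with the largest estimate is therefore a valid starting point for Corollary~\ref{cor:ascent}. After $k$ steps, we obtain $w\in\K_{\ell/2}$ with $\rho(w,\delta^{\ell/2})\le\eta_1\sqrt{N_{\ell/2}}$.

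\emph{Step 3: Marching.} Suppose that $w\in\K_\ell$ satisfies $\rho(w,\delta^\ell)\le\eta_1\sqrt{N_\ell}$, and let $\ell'=\min\{(1+t)\ell,L\}$. Then $w\in\K_{\ell'}$ and
\[
\rho(w,\delta^{\ell'})\le\eta_1\sqrt{N_\ell}+\sqrt{N_{\ell'}-N_\ell}\le2\eta_1\sqrt{N_{\ell'}} .
\]
By \eqref{basic}, $w$ is a valid starting point for Corollary~\ref{cor:ascent} at scale $\ell'$. So $k$ steps restore the error $\eta_1\sqrt{N_{\ell'}}$. After at most $C_\eta\log N$ such stages we reach scale $L$, and we return $\hat\theta=W'w$. (For finite $G$ there is nothing to do in this step.) Lemma~\ref{lem:whiten}(iii) bounds the error.

It remains to count the samples. If $\alpha\le1/2$, all scales are at least $L/2$. Then \eqref{costmarch} and \eqref{coststart} are at most $C(s^{-2}+s^{-3}N^{-1/2})$, because $N\le s^{-2}$. If $\alpha>1/2$, then \eqref{coststart} is at most $C_\eta(1+s^{-3}N^{-\alpha})$, and \eqref{costmarch} is at most $C(s^{-2}+s^{-3}N^{-\min\{\alpha,1\}})$.
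\end{proof}

Both of our lower bounds use the ambiguity that is left by the second moment, which goes back to Kam \cite{Kam}. Let $\U$ be the group of all orthogonal matrices in the linear span of $G$. Every equivariant matrix commutes with $\U$, so $T_2(U\theta)=T_2(\theta)$ for $U\in\U$. In particular, $\Theta(s)$ is invariant under $\U$.

For a partition $\mathcal V$ of $\{1,\dots,k\}$, let $\Pi_{\mathcal V}$ be the projection on $(\R^d)^{\otimes k}$ that applies an independent uniform element of $G$ to each block and takes the average. We write $\vee$ for the join of two partitions.

\begin{lemma}\label{lem:prior}
Let $G\subset O(d)$ be any compact group that fixes no nonzero vector and whose linear span has dimension at most $N$. Let $\theta=U\theta^0$, where $U$ is uniform on $\U$ and $\|T_2(\theta^0)\|\le s$.
\begin{enumerate}
\item[(i)] $\E e^{\ip\theta y}\le e^{8s\|y\|^2}$ for all $y\in\R^d$.
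\item[(ii)] Let $\kappa_j$ be the $j$-th cumulant tensor of $\theta$. For partitions $\mathcal V$ and $\mathcal B$ of $\{1,\dots,k\}$, set $\kappa_{\mathcal B}=\bigotimes_{I\in\mathcal B}\kappa_{|I|}$. Then, with a universal constant $C$,
\[
\|\Pi_{\mathcal V}\kappa_{\mathcal B}\|^2\le(Ck)^{Ck}s^kN^{k/2-|\mathcal V|+|\mathcal V\vee\mathcal B|}.
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:stat}
Let $s\le1/N$ and let $N$ be large enough.
\begin{enumerate}
\item[(i)] For every $\eta>0$, some estimator has the guarantee of Theorem~\ref{thm:alg} as soon as $N\ge C_\eta$ and $n\ge C_\eta(\log N)^Cs^{-3}/N$.
\item[(ii)] If $n\le cs^{-3}/N$, then for every estimator there is $\theta^*\in\Theta(s)$ such that $\rho(\hat\theta,\theta^*)>c\|\theta^*\|$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lem:whiten}, which is possible because $s^{-2}\le s^{-3}/N$. Then use \eqref{reduced} with $\ell=L$ and $\lambda=s/2$. The centers in \eqref{reduced} have norm at most $1$, so $\E\ip{H(X_i)}S^2\le C\|S\|^2$ for every symmetric tensor $S$. For $w\in\K_L$, take $S=T_3(w)$, whose norm is at most $N$. It follows that $\hat T(w,w,w)$ estimates $F(w)$ with bias at most $C\epsilon N^2$ and variance at most $CN^2/(n's^3)$.

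Take $n'=C\epsilon^{-2}s^{-3}N^{-2}$, and take the median over $CN\log(3/\epsilon)$ batches. With probability at least $1-e^{-N}$, the error is at most $C\epsilon N^2$ at all points of an $\epsilon\sqrt N$-net of $\K_L$ of size at most $(3/\epsilon)^N$. The maximizer $w$ of the medians then has $F(w)\ge F^*-C\epsilon N^2$. We conclude by Theorem~\ref{thm:geometry}(i) and Lemma~\ref{lem:whiten}(iii).

(ii) Fix any $\theta^0\in\Theta(s)$. Let $x$ be its component along the nontrivial $\pi$ with $N_{|\pi|}>N/2$. Then $\|T_2(x)\|\le2As$ and $\|x\|^2\ge s(N/2-1)$. We use the prior $\theta=\theta^0-x+Ux$, which is supported on $\Theta(s)$.

The signals $\theta$ and $\theta^0$ have the same first two moments and the same fixed component. We may drop that component, since it does not affect divergences. Let $h=\theta-\theta^0$, so that $\|R_h\|^2\le8As$. A telescoping sum gives
\[
\|T_k(\theta)-T_k(\theta^0)\|\le k\|R_h\|\,\|\theta^0\|^{k-1}.
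\]
As in \cite{BNR}, Jensen's inequality bounds the density of $\PP_{\theta^0}$ from below by $e^{-\|\theta^0\|^2/2}$ times the standard Gaussian density. The Hermite expansion and the bound $\|\theta^0\|^2\le CsN\le C$ then give
\[
\chi^2(\PP_\theta\|\PP_{\theta^0})\le e^{\|\theta^0\|^2/2}\sum_{k\ge3}\frac{\|T_k(\theta)-T_k(\theta^0)\|^2}{k!}\le Cs^3N^2 .
\]
So the mutual information between $\theta$ and the data is at most $Cns^3N^2$.

By Lemma~\ref{lem:prior}(i) and the Chernoff bound, any ball of radius $\|x\|/2$ contains $\theta$ with probability at most $e^{-cN}$. The map $g\mapsto g\theta$ is $L\|\theta\|$-Lipschitz on each component of $G$, as shown in the proof of Lemma~\ref{lem:harmonic}. Hence a net of $CN$ group elements gives $\PP[\rho(y,\theta)\le c\|\theta\|]\le CNe^{-cN}$ for every fixed $y$. By Fano's inequality, an estimator succeeds with probability at most $(Cns^3N^2+\log2)/(cN)$.
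\end{proof}

For $\alpha\ge1$ and $s\le1/N$, Theorems~\ref{thm:alg} and~\ref{thm:stat} match. For smaller $\alpha$ the initialization is the costly step, and we now show that this reflects a real obstruction. The failure of polynomials of degree larger than logarithmic is a standard form of evidence for computational hardness \cite{SW}. Since $\theta^*$ is defined only up to $G$, we take its third moment as the target.

\begin{theorem}\label{thm:lowdeg}
There is a universal constant $C_0$ such that the following holds. Let $G$, $N$, $s$ and $\theta$ be as in Lemma~\ref{lem:prior}, and let $Y_1,\dots,Y_n$ follow \eqref{model} with $\theta^*=\theta$. Let $D\ge3$, and assume that
\[
s\le D^{-C_0}N^{-1/2}\qquad\text{and}\qquad n\le D^{-C_0}s^{-3}N^{-1/2}.
\]
Then every polynomial map $f$ of degree at most $D$ satisfies
\[
\E\|f(Y_1,\dots,Y_n)-T_3(\theta)\|^2\ge\E\|T_3(\theta)\|^2-s^3N^{3/2}.
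\]
\end{theorem}

\begin{proof}
We use \cite[Theorem 2.2]{SW}. It states that, when one observes $X$ plus standard Gaussian noise, a polynomial of degree $D$ estimates a scalar function $x$ of $X$ with mean squared error at least $\E x^2-\sum_{|a|\le D}\kappa_a^2/a!$. Here $\kappa_a$ is the joint cumulant of $x$ and of the coordinates of $X$ listed by the multi-index $a$. We apply it with $X_i=g_i\theta$ to each coordinate of $T_3(\theta)=T_3(X_1)$. It then suffices to show that
\begin{equation}\label{goal}
\sum_{k=0}^D\frac1{k!}\sum_{i_1,\dots,i_k\le n}\big\|\kappa\big(T_3(\theta),X_{i_1},\dots,X_{i_k}\big)\big\|^2\le\beta^3,\qquad\beta:=s\sqrt N .
\end{equation}
The term $k=0$ vanishes because $-I\in\U$.

We apply the law of total cumulance, conditioning on $\theta$. The cumulant in \eqref{goal} is the sum of the tensors
\[
K_{\mathcal S}=\kappa\big(T_3(\theta),(c_I(\theta))_{I\in\mathcal S}\big)
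\]
over the partitions $\mathcal S$ of $\{1,\dots,k\}$ such that $j\mapsto i_j$ is constant on each block. Here
\[
c_I(\theta)=\sum_{\mathcal V\text{ partition of }I}(-1)^{|\mathcal V|-1}(|\mathcal V|-1)!\,\Pi_{\mathcal V}\theta^{\otimes I}
\]
is the cumulant of order $|I|$ of $g\theta$ given $\theta$. It is deterministic if $|I|\le2$. So $K_{\mathcal S}=0$ unless all blocks have at least three elements, and then $r:=|\mathcal S|\le k/3$.

Let $\mathcal S'$ be $\mathcal S$ together with a block for the three indices of $T_3(\theta)$. We expand the cumulant of products by the Leonov--Shiryaev formula. This writes $K_{\mathcal S}$ as a combination of tensors $\Pi_{\mathcal V}\kappa_{\mathcal B}$, with total absolute weight at most $(Ck)^{Ck}$, where $\mathcal V$ refines $\mathcal S'$ and $|\mathcal S'\vee\mathcal B|=1$. One passes from $\mathcal V$ to $\mathcal S'$ by $|\mathcal V|-r-1$ mergers of two blocks. Each of them removes at most one block from the join with $\mathcal B$. Hence $|\mathcal V\vee\mathcal B|\le|\mathcal V|-r$, and Lemma~\ref{lem:prior}(ii) gives
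\[
\|K_{\mathcal S}\|^2\le(Ck)^{Ck}\beta^{k+3}N^{-r}.
\]
There are at most $k^k$ partitions $\mathcal S$, and each is compatible with $n^r$ sequences $(i_j)$. By the Cauchy--Schwarz inequality, the left side of \eqref{goal} is at most
\[
\beta^3\sum_{k=3}^D(Ck)^{Ck}\max_{1\le r\le k/3}\beta^{k-3r}\big(ns^3\sqrt N\big)^r\le\beta^3\sum_{k=3}^D(Ck)^{Ck}D^{-C_0k/3}.
\]
This is at most $\beta^3$ if $C_0$ is large.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\alpha<1/2$, $D\ge3$, and let $N$ be large enough. Assume that
\[
As\le D^{-C_0}N^{-1/2-\alpha/3}\qquad\text{and}\qquad n\le D^{-C_0}(As)^{-3}N^{-1/2-\alpha}.
\]
Then there is a prior on $\Theta(s)$ under which every polynomial of degree at most $D$ estimates the centered third moment of $g\theta^*$ with relative mean squared error at least $1-CN^{\alpha-1/2}$.
\end{corollary}

\begin{proof}
Take any $\theta^0\in\Theta(s)$, keep its fixed component, and randomize the rest by $\U$. Call the randomized part $\theta$. The fixed components of the data are independent of everything else, so they do not help. We have $\|T_2(\theta)\|\le AsN^{\alpha/3}$. Also $T_3(\theta)=R_\theta^{\otimes3}T_3(\delta^L-1)$, so
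\[
\|T_3(\theta)\|^2\ge s^3\int(\delta^L-1)^3=s^3(F^*-3N+2)\ge cs^3N^2 .
\]
Theorem~\ref{thm:lowdeg} now gives the claim.
\end{proof}

\begin{remark}
Estimating the third moment is no harder than recovering the orbit. Indeed, an estimate can be projected onto the convex invariant set where $T_2\preceq Asb_\pi I$ on each component, without increasing $\rho$. For $\alpha<1/2$, the vectors of this set satisfy $\int\ip x{gx}^2dg=\Tr\,T_2(x)^2\le Cs^2N$. A telescoping sum and the Cauchy--Schwarz inequality then give $\|T_3(x)-T_3(y)\|^2\le Cs^2N\rho(x,y)^2$. The same holds after centering. So a relative error $\eta$ on the orbit gives a relative error $C\eta$ on the third moment.
\end{remark}

\section{Examples}\label{sec:examples}

We now restore the noise level $\sigma$. Sample sizes are given up to logarithmic factors, for a fixed small relative error.

\subsection{If $G=SO(3)$}

In the model of unprojected cryo-electron microscopy, or cryo-electron tomography, of \cite{BBKNPW}, the signal consists of $S$ functions on the sphere, one per radial shell. Each has spherical harmonics of degrees $0\le j\le J$. Let the coefficients be independent standard Gaussians, and let $4(2J+1)\le S\le CJ$.

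The coefficients of degree $j$ form a $(2j+1)\times S$ Gaussian matrix. With probability at least $1-2(J+1)e^{-S/32}$, the squared singular values of all these matrices lie in $[S/16,4S]$, by the Davidson--Szarek bound. The corresponding eigenvalues of $T_2(\theta^*/\sigma)$ are of order $S/((2j+1)\sigma^2)$. So the signal belongs to $\Theta(s)$, with
\[
\alpha=1,\qquad N\asymp J^3,\qquad s\asymp\sigma^{-2}.
\]
For $\sigma^2\ge CJ^3$, the sample complexity is therefore $\sigma^6/J^3$, and it is attained in polynomial time. The lower bound holds for the Gaussian signal itself, because its law is invariant under $\U$ and the proof of Theorem~\ref{thm:stat}(ii) applies to every $\theta^0\in\Theta(s)$.

By contrast, a function on $SO(3)$ with a flat spectrum has $\alpha=0$. Exhaustive search then needs $\sigma^6/J^3$ samples, while our algorithm and low-degree polynomials need $\sigma^6/J^{3/2}$.

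\subsection{If $G=SO(2)$}

The class studied in \cite{DFZ} has Fourier magnitudes $r_j\asymp j^{-\beta}$ for $1\le j\le J$, where $0\le\beta<1/2$. After an artificial constant coefficient is appended, it corresponds to $\alpha=6\beta$, $N=2J+1$ and $s\asymp J^{-2\beta}\sigma^{-2}$. Let $\sigma^2\ge CJ^{1-2\beta}$.

The guarantee of \cite{DFZ} starts at $n=J^{6\beta}\sigma^6$. Theorem~\ref{thm:stat} shows that the threshold for recovery is $J^{6\beta-1}\sigma^6$. For $\beta\ge1/6$, it is attained in polynomial time. For $\beta<1/12$, low-degree polynomials miss it by a power of $J$.

\subsection{If $G$ is a finite group}

Let $G$ be any finite group acting on $\R^G$, and let the Fourier coefficients of the signal have singular values of order one. Then $N=|G|$, $\alpha=0$ and $s\asymp\sigma^{-2}$, and no constant depends on $G$. Recovery from the third moment by tensor decomposition was known in this case \cite{PWBRS,BBKNPW}. For $\sigma^2\ge C|G|$, we find the statistical threshold $\sigma^6/|G|$ and the computational threshold $\sigma^6/\sqrt{|G|}$. They depend only on the order of the group, and not on its structure.

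\section{Conclusion}

We have determined the sample complexity of high-noise orbit recovery for well-conditioned signals, under any compact Lie group and in growing dimension. The proofs also locate the computational difficulty. Once a band of frequencies is known to constant accuracy, gradient ascent reaches the next band at the statistically optimal cost. The only hard step is to find the first band, and it is cheap when the low frequencies carry enough power.

Several questions remain. The computational exponent is open for $0<\alpha<1$. Theorem~\ref{thm:lowdeg} concerns polynomials and is not a lower bound for all efficient algorithms. For infinite groups, Theorem~\ref{thm:geometry}(i) is proved by compactness, so our constants are not explicit. Finally, the rank condition in $\Theta(s)$ excludes functions on a single sphere, as well as the symmetric signals studied in \cite{Bru}, and we have not treated tomographic projections. It would be of particular interest to know whether frequency marching remains optimal with projections.

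\appendix

\section{Proof of the main lemmas}

\subsection{Proof of Lemma~\ref{lem:harmonic}}

If $G$ is finite, then $\delta=N\mathbf 1_{\{e\}}$ and $\Omega=NI$, and we take $G_\ell=G$. Now let $p=\dim G>0$.

For an orthonormal basis $(x_j)$ of the Lie algebra $\mathfrak g$, we have $\sum_j\|d\pi(x_j)v\|^2=|\pi|^2\|v\|^2$. By the triangle inequality, every component $\pi''$ of $\pi\otimes\pi'$ satisfies $|\pi''|\le|\pi|+|\pi'|$. This proves the claim on products. We also get $\|d\pi(x)\|\le|\pi|\,\|x\|$. So, along any unit-speed geodesic, $f\in V_\ell$ has frequencies in $[-\ell,\ell]$. By Bernstein's inequality, $f$ is $\ell\|f\|_\infty$-Lipschitz on each component of $G$. A $1/(2\ell)$-net thus has the property in (ii), and it has at most $C\ell^p$ points.

Let $\BB$ be the closed unit ball of $\mathfrak g$. The local Weyl law \cite{Hor} states that, as $\ell\to\infty$,
\[
N_\ell\sim\frac{|\BB|\,\mathsf{vol}(G)}{(2\pi)^p}\ell^p,\qquad\frac{\delta^\ell(\exp(x/\ell))}{N_\ell}\to j(x):=\frac1{|\BB|}\int_\BB e^{i\ip ax}da,
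\]
locally uniformly in $x$. This completes (i) and (ii). In the coordinate $x$, the measure $N_\ell\,dg$ converges to $\mu=|\BB|(2\pi)^{-p}dx$. We take Fourier transforms and convolutions of functions of $x$ with respect to $\mu$. Then $\hat j=\mathbf 1_\BB$, and $\widehat{\phi\psi}(a)=|\BB|^{-1}\int\hat\phi(b)\hat\psi(a-b)\,db$. Since $\int j^2d\mu=1=\int(\delta^\ell/N_\ell)^2N_\ell\,dg$, no mass escapes:
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{\ell\to\infty}\int_{G\setminus\exp(R\BB/\ell)}(\delta^\ell/N_\ell)^2N_\ell\,dg=0 .
\end{equation}

The eigenvalue of $\Omega$ on the component of $\pi$ is $\omega_\pi=\int\delta^2\chi_\pi/d_\pi\le N$. Let $\ell\to\infty$, with any choice of $\pi$ such that $|\pi|\le\ell$. Along a subsequence, the $1$-Lipschitz functions $\chi_\pi(\exp(x/\ell))/d_\pi$ converge locally uniformly. Their limit is positive definite on $\mathfrak g$, so it equals $\int e^{i\ip ax}\nu(da)$ for a probability measure $\nu$. Along each unit direction its frequencies lie in $[-1,1]$, so $\nu$ is supported on $\BB$. By \eqref{tight},
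\[
\frac{\omega_\pi}N\to\int\frac{|\BB\cap(a-\BB)|}{|\BB|}\,\nu(da)\ge2^{-p}.
\]
This proves (iii).

\subsection{Proof of Lemma~\ref{lem:blowup}}

We keep the notation of the previous proof, and translate $w$ so that its maximum is at $e$. The functions $w(\exp(x/\ell))/N$ are bounded by $1$ and equicontinuous. It suffices to consider a subsequence along which they converge locally uniformly, to some $\phi$. Then $\phi(0)\ge c$, and $\|\phi\|_{L^2(\mu)}\le1$ by Fatou's lemma. Let $z=\hat\phi$, which is not zero. We pass to the limit in three relations. In the first and the third, the tails of the integrals are controlled by \eqref{tight}, the Cauchy--Schwarz inequality and the bounds $\|w\|^2\le N$ and $\|w\|_\infty\le N$.
\begin{itemize}
\item From $w=\delta*w$ we get $\phi=j*\phi$. So $z$ is supported on $\BB$.
\item We have $\|f*w\|\le\|f\|$ for all $f\in L^2(G)$. Take $f(\exp(x/\ell))=\psi(x)$, with $\psi$ continuous and compactly supported. Fatou's lemma gives $\|\psi*\phi\|\le\|\psi\|$. So $|z|\le1$.
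\item Since $\|f\|_\infty\le\sqrt N\|f\|$ on $V$, the assumption gives $\|\delta*w^2-\delta^2*w\|_\infty=o(N^2)$. So $j*\phi^2=j^2*\phi$.
\end{itemize}
In Fourier variables, the last identity says that for almost every $a\in\BB$,
\begin{equation}\label{meanvalue}
z(a)=\frac1{|\BB_a|}\int_{\BB_a}z(b)z(a-b)\,db,\qquad\BB_a=\BB\cap(a-\BB).
\end{equation}
The right side is continuous on $\BB$. So we may take $z$ continuous on $\BB$, and then \eqref{meanvalue} holds everywhere on $\BB$.

The maximum $m$ of $|z|$ satisfies $0<m\le1$ and $m\le m^2$, so $m=1$. At any point $a$ with $|z(a)|=1$, equation \eqref{meanvalue} forces $z(b)z(a-b)=z(a)$ for all $b\in\BB_a$. Taking $b=0$ gives $z(0)=1$. Using this with $a=0$ gives $|z|=1$ on all of $\BB$. Therefore $z(a+b)=z(a)z(b)$ whenever $a$, $b$ and $a+b$ lie in $\BB$. By continuity, $z(a)=e^{-i\ip a{x_0}}$ for some $x_0$. Thus $\phi(x_0)=j(0)=1$, and $\max w/N\to1$.

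\subsection{Proof of Lemma~\ref{lem:round}}

Let $N'=N_{\ell/2}$, so that $N'\ge cN_\ell$, and let $u_g=\delta_g^{\ell/2}/\sqrt{N'}$. For $f_1,\dots,f_4\in V_{\ell/2}$, Lemma~\ref{lem:harmonic}(i) gives
\[
\ip{f_1\otimes f_2}{M_0(f_3\otimes f_4)}=\ip{P_\ell(f_1f_3)}{P_\ell(f_2f_4)}=\int f_1f_2f_3f_4 .
\]
Hence $M_0=N'^2\int u_g^{\otimes2}(u_g^{\otimes2})^\top dg$. It factors through the multiplication map into $V_\ell$, so its rank is at most $N_\ell$.

Let $\Pi$ be the projection onto the top $N_\ell$ left singular vectors of $M$. Then $\|(I-\Pi)M_0\|\le2\epsilon'N_\ell$. Taking the trace of $(I-\Pi)M_0(I-\Pi)$ gives
\[
\int\|(I-\Pi)u_g^{\otimes2}\|^2dg\le2\epsilon'N_\ell^2/N'^2\le C\epsilon' .
\]
Let $(Z_i)$ be an orthonormal basis of the range of $\Pi$, viewed as square matrices. Fix a large $b$, and let $Q$ be the projection onto the eigenvectors of $\sum_i(Z_iZ_i^\top+Z_i^\top Z_i)$ with eigenvalue at most $b$. The trace of this matrix is at most $2N_\ell$, so
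\[
\int\|(I-Q)u_g\|^2dg=\frac{\mathsf{rank}(I-Q)}{N'}\le\frac Cb .
\]
We can thus fix $g$ such that the normalization $Z_*$ of $\Pi u_g^{\otimes2}$ satisfies $\|QZ_*Q-u_gu_g^\top\|\le C(\sqrt{\epsilon'}+b^{-1/2})$.

Draw $Z=\sum_i\zeta_iQZ_iQ$ with independent standard Gaussians $\zeta_i$. By rotation invariance, $Z=\zeta QZ_*Q+Z'$, where $\zeta$ is standard Gaussian and independent of $Z'$. The matrix $Z'$ is a Gaussian series with variance at most $b$. By \eqref{series} below, $\|Z'\|\le C\sqrt{b\log N}$ with probability at least $1/2$. Independently, $\zeta\ge b\sqrt{\log N}$ with probability at least $N^{-Cb^2}$. On both events,
\[
\|Z/\zeta-u_gu_g^\top\|\le C(\sqrt{\epsilon'}+b^{-1/2}).
\]
By Wedin's theorem, the top left singular vector $f$ of $Z$ is then within $C(\sqrt{\epsilon'}+b^{-1/2})$ of $\pm u_g$.

We repeat the draw $N^{Cb^2+1}$ times, and list the projections of all the vectors $\pm\sqrt{N'}f$ onto $\K_{\ell/2}$. Projection does not increase the distance to $\delta_g^{\ell/2}$. It remains to choose $b$ large and $\epsilon'$ small.

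\subsection{Proof of Lemma~\ref{lem:prior}}

The span of $G$ is a product of simple algebras $\mathcal A_j$. Each $\mathcal A_j$ is an algebra of $r\times r$ matrices over $\mathbb K=\R$, $\C$ or $\mathbb H$. It corresponds to a class $\{\pi,\bar\pi\}$, acts on an isotypic subspace $E_j\subset\R^d$, and has dimension at most $2d_\pi^2$. The sum of $d_\pi^2$ over all $\pi$ in $\C^d$ is at most $N$.

The components $U_j$ of $U$ are independent Haar unitaries over $\mathbb K$. Averaging over $\U$ and over $G$ gives the same projection onto the equivariant matrices. Hence $\E\,U\otimes U=\int g\otimes g\,dg$, and $\theta$ has covariance $T_2(\theta^0)$.

Let $Z_j\in\mathcal A_j$ be the centered Gaussian matrix with the same covariance as $U_j$. We can write $Z_j=U_j|Z_j|$ with independent factors. By invariance, $\E|Z_j|$ and $\E\log|Z_j|$ are multiples of the identity. Let $a=\dim_\R\mathbb K$. Gram--Schmidt orthogonalization gives
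\begin{equation}\label{logdet}
\E\log|Z_j|=\frac1{2r}\sum_{i=1}^r\E\log\frac{\chi^2_{ai}}{ar}\,I\succeq\frac12\Big(\E\log\chi_1^2+\frac1r\sum_{i=1}^r\log\frac ir\Big)I\succeq-\frac65I .
\end{equation}
In particular, $\E|Z_j|=c_jI$ with $c_j\ge1/4$, so $U_j=c_j^{-1}\E[Z_j\mid U_j]$. Jensen's inequality now proves (i).

\subparagraph{Step 1: The size of the cumulants.}
Odd cumulants vanish, and $\kappa_k=\sum_j\kappa_k(U_j\theta^0)$ by independence. We claim that
\begin{equation}\label{cumsize}
\|\kappa_k(U_j\theta^0)\|^2\le(Ck)^{Ck}s^k\dim\mathcal A_j .
\end{equation}
Scale the Frobenius norm on $\mathcal A_j$ so that $X=U_j$ has identity covariance. The linear map $X\mapsto X\theta^0$ then has norm at most $\sqrt s$, so it suffices to bound $\kappa_k(X)$. If $r\le k$, then $\|X\|^2=\dim\mathcal A_j\le4k^2$, and the moment--cumulant formula gives the claim.

Let $r>k$. In the real case, a monomial of degree at most $k$ misses a column, so we may replace $O(r)$ by $SO(r)$. The Haar measures on $SO(r)$, $U(r)$ and $Sp(r)$ satisfy a Poincar\'e inequality with constant $C/r$ for the Frobenius norm \cite[Theorem 5.16]{Mec}. So $X$ has a universal Poincar\'e constant $C$. We iterate this inequality, in the spirit of \cite{KSS}. Define tensors $A_i(x)$ by
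\[
\frac{e^{\ip tx}}{\E e^{\ip tX}}=\sum_i\frac{\ip{A_i(x)}{t^{\otimes i}}}{i!}.
\]
Let $S$ be a symmetric tensor of order $i\ge1$. The polynomial $\ip{A_i}S$ has mean zero, and its derivative in a direction $v$ is $i\ip{A_{i-1}}{S(v,\cdot)}$. By induction, $\E\ip{A_i(X)}S^2\le C^i(i!)^2\|S\|^2$. Since $\kappa_k(X)=\E[X\otimes A_{k-1}(X)]$, the Cauchy--Schwarz inequality gives $\|\kappa_k(X)(v,\cdot)\|^2\le C^k(k!)^2$ for every unit $v$. Summing over a basis proves \eqref{cumsize}.

\subparagraph{Step 2: Decomposition into pairings.}
The following is a quantitative form of the first fundamental theorem of invariant theory. Let $t\in E_j^{\otimes k}$ be invariant under $\U$. By Wick's formula, $\Lambda:=\E Z_j^{\otimes k}=\sum_{\mathcal E}\Pi_{\mathcal E}$, where $\mathcal E$ runs over the pairings of $\{1,\dots,k\}$. Also $\Lambda=\E U_j^{\otimes k}\,\E|Z_j|^{\otimes k}$, so the range of $\Lambda$ consists of invariant tensors. If $\|t\|=1$, Jensen's inequality and \eqref{logdet} give
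\[
\ip t{\Lambda t}=\E\ip t{|Z_j|^{\otimes k}t}\ge\exp\E\ip t{\log(|Z_j|^{\otimes k})t}\ge e^{-2k}.
\]
So $\Lambda$ is invertible on invariant tensors, and $t=\sum_{\mathcal E}\Pi_{\mathcal E}\Lambda^{-1}t$. With \eqref{cumsize}, this gives
\[
\kappa_k=\sum_{\mathcal E}\sum_jt_{\mathcal E,j},\qquad t_{\mathcal E,j}=\Pi_{\mathcal E}t_{\mathcal E,j}\in E_j^{\otimes k},\qquad\|t_{\mathcal E,j}\|^2\le(Ck)^{Ck}s^k\dim\mathcal A_j .
\]

\subparagraph{Step 3: Reduction to a sum over labeled graphs.}
The bound in (ii) factorizes over the blocks of $\mathcal V\vee\mathcal B$, so assume that $|\mathcal V\vee\mathcal B|=1$. By Step 2, $\kappa_{\mathcal B}$ is a sum of at most $k^k$ tensors $t$, one for each pairing $\mathcal E$ that refines $\mathcal B$. Fix one of them. Let $\Gamma$ be the multigraph whose vertices are the blocks of $\mathcal V$ and whose $k/2$ edges are the pairs of $\mathcal E$. Orient each edge $e$ from $e^+$ to $e^-$.

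After complexification, $t=\sum_{\boldsymbol\pi}t_{\boldsymbol\pi}$, where $\boldsymbol\pi=(\pi_e)$ and $t_{\boldsymbol\pi}$ has the isotypic types $(\pi_e,\bar\pi_e)$ on the two indices of each edge $e$. These components lie in orthogonal spaces that $\Pi_{\mathcal V}$ preserves. The labels occur in $\C^d$, so they are nontrivial. Within each block $I\in\mathcal B$, they agree up to conjugation; call $d_I$ their common dimension. Then $\|t_{\boldsymbol\pi}\|^2\le(Ck)^{Ck}s^k\prod_Id_I^2$.

By Schur's lemma, the compression of $g\otimes h$ to the invariant tensors of type $(\pi,\bar\pi)$ is the scalar $\chi_\pi(gh^{-1})/d_\pi$. Therefore $\|\Pi_{\mathcal V}t_{\boldsymbol\pi}\|^2=p(\boldsymbol\pi)\|t_{\boldsymbol\pi}\|^2$, where
\[
p(\boldsymbol\pi)=\int\prod_e\frac{\chi_{\pi_e}(g_{e^+}g_{e^-}^{-1})}{d_{\pi_e}}\prod_vdg_v .
\]
The same computation shows that $p\ge0$ for arbitrary irreducible labels. Also, $p$ factorizes over the components of $\Gamma$. It remains to show that, summing over the labelings described above,
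\begin{equation}\label{flows}
\sum_{\boldsymbol\pi}p(\boldsymbol\pi)\prod_{I\in\mathcal B}d_I^2\le2^kN^{k/2-|\mathcal V|+1}.
\end{equation}

\subparagraph{Step 4: Counting.}
We use two properties of $p$.

First, $p(\boldsymbol\pi)=0$ if a bridge has a nontrivial label. To see this, multiply all the $g_v$ on one side of the bridge on the right by the same uniform element. Only the factor of the bridge changes, and it averages to zero.

Second, consider a connected graph with a spanning tree $\mathcal T$, and fix the labels outside $\mathcal T$. Summing over all irreducible labels on $\mathcal T$, we have
\begin{equation}\label{tree}
\sum_{(\pi_e)_{e\in\mathcal T}}p(\boldsymbol\pi)\prod_{e\in\mathcal T}d_{\pi_e}^2=1 .
\end{equation}
Indeed, the variables $h_e=g_{e^+}g_{e^-}^{-1}$, $e\in\mathcal T$, are independent and uniform. The product of the remaining factors is a finite sum of matrix coefficients on $G^{\mathcal T}$, and it equals $1$ at the identity. So \eqref{tree} is the Fourier inversion formula at the identity.

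Since $|\mathcal V\vee\mathcal B|=1$, we can order the components $\Gamma_1,\dots,\Gamma_m$ of $\Gamma$ so that each $\Gamma_i$ with $i\ge2$ has an edge $e_i$ whose block in $\mathcal B$ meets an earlier component. By the first property, we may assume that no $e_i$ is a bridge. So we can choose spanning trees that avoid the $e_i$. Each block $I$ contains an edge other than the $e_i$, namely any of its edges in the earliest component that it meets. Hence
\[
\prod_Id_I^2\le\prod_{e\notin\{e_2,\dots,e_m\}}d_{\pi_e}^2 .
\]
We now sum over the labels of $\Gamma_m$, then over those of $\Gamma_{m-1}$, and so on. The tree edges contribute at most $1$, by \eqref{tree} and positivity. Given the earlier components, each $e_i$ has at most two possible labels. Every other edge contributes at most $\sum_\pi d_\pi^2\le N$. The number of these other edges is
\[
k/2-(|\mathcal V|-m)-(m-1)=k/2-|\mathcal V|+1 .
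\]
This proves \eqref{flows}, and hence the lemma.

\section{Intermediate lemmas}

All matrices below have size at most $N^C$. Let $Z_i$ be fixed matrices, and let $\zeta_i$ be independent standard Gaussians or random signs. Let $v$ be the larger of $\|\sum Z_iZ_i^\top\|$ and $\|\sum Z_i^\top Z_i\|$. The tail bound for matrix series \cite{Tro} gives, for $q\ge2$,
\begin{equation}\label{series}
\Big\|\sum\zeta_iZ_i\Big\|_q\le C\sqrt{v(q+\log N)} .
\end{equation}
By symmetrization and Minkowski's inequality, i.i.d.\ random matrices therefore satisfy
\begin{equation}\label{type2}
\Big\|\frac1n\sum_{i=1}^n(Z_i-\E Z_i)\Big\|_q\lesssim\frac{\|Z_1\|_q}{\sqrt n}.
\end{equation}
Next, let $\xi$ be a centered Gaussian vector with covariance $c_\pi I$ on the component of $\pi$, which has multiplicity $m_\pi\ge d_\pi$. Then $R_\xi$ is a Gaussian series. The matrix $\E R_\xi R_\xi^\top$ has eigenvalues $c_\pi$. The operator $\E R_\xi^\top R_\xi$ is convolution with $\sum c_\pi m_\pi\chi_\pi$, so it has eigenvalues $c_\pi m_\pi/d_\pi$. Hence
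\begin{equation}\label{T2noise}
\|T_2(\xi)\|_q\lesssim\max_\pi c_\pi m_\pi/d_\pi .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:whiten}}

Let $S$ multiply the component of $\pi$ by $sb_\pi$. It commutes with all equivariant matrices. The matrix $K=T_2(S^{-1/2}\theta^*)$ has $N$ eigenvalues in $[1,A]$, and its other eigenvalues are zero. It is the mean of the equivariant matrix
\[
\hat K=\frac1{n'}\sum_iT_2(S^{-1/2}Y_i)-S^{-1}.
\]
By \eqref{T2noise}, $\|T_2(S^{-1/2}Y_1)\|_q\lesssim A+A/s$. So \eqref{type2} gives $\|\hat K-K\|\le\epsilon/2$, with the stated sample size and probability.

Let $E$ be the span of the eigenvectors of $\hat K$ with eigenvalue above $1/2$. It has dimension $N$. Let $P_E$ be the projection onto $E$, and set
\[
W=\hat K^{-1/2}P_ES^{-1/2},\qquad W'=S^{1/2}\hat K^{1/2}P_E .
\]
Then (ii) is clear. The equivariant map $WR_{\theta^*}:V_L\to E$ satisfies $\|(WR_{\theta^*})(WR_{\theta^*})^\top-I\|\le\epsilon$ on $E$. Its polar decomposition provides the isometry and the operator $B$. This proves (i), because $\theta^*=R_{\theta^*}\delta^L$.

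For (iii), assume after a translation that $\|w-\delta^L\|\le\eta\sqrt N$. We have $W'B\delta^L=P_E\theta^*$. The matrix $(I-P_E)K(I-P_E)$ has norm at most $\epsilon$, and its rank on the component of $\pi$ is at most $d_\pi^2$. So $\|(I-P_E)\theta^*\|^2\le\epsilon\|\theta^*\|^2$. Similarly, $\|W'(B-I)\delta^L\|\le C\epsilon\|\theta^*\|$. Finally, the component of $w-\delta^L$ along $\pi$ has squared norm at most $4d_\pi^2$. Splitting the sum over $\pi$ at $N_{|\pi|}=\eta^2N$ and using \eqref{weights}, we get $\|W'(w-\delta^L)\|^2\le CsN\eta^{2-2\alpha/3}$.

\subsection{Proof of Lemma~\ref{lem:noise}}

Let $\bar x=\int gx\,dg$, so that $\|\bar x\|^2\le\|T_2(x)\|$. For a symmetric tensor $S$, let $\omega(S)$ be the norm of the linear map $y\mapsto S(y)\in V_\ell\otimes V_\ell$. Equivalently, $\omega(S)^2=\|\sum_jS(e_j)^2\|$. We have
\[
\bar H(x)(y)=\int\ip{gx}y\,(gx)(gx)^\top dg-\ip{\bar x}yI-\bar xy^\top-y\bar x^\top .
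\]
If $S$ is invariant, then $\|S(gx)\|=\|S(x)\|$ and $\|S(\bar x)\|\le\|S(x)\|$. We deduce that
\begin{align}
\|\bar H(x)(y)\|&\le\|T_2(x)\|\sup_g|\ip{gx}y|+3\|\bar x\|\,\|y\|,\label{h1}\\
\omega(\bar H(x))&\le\|T_2(x)\|\,\|x\|+3\sqrt{N_\ell}\,\|\bar x\|,\label{h2}\\
\|\bar H(x)\diamond S\|&\le(\|T_2(x)\|+1)\|S(x)\|+2\|\bar x\|\,\omega(S).\label{h3}
\end{align}
For \eqref{h2}, we used that the leading term of $y\mapsto\bar H(x)(y)$ is $R_{x\otimes x}R_x^\top$, and that $T_2(x\otimes x)\preceq\|x\|^2I\otimes T_2(x)$. For \eqref{h3}, we used that the leading term is $\int(gx)(gx)^\top\otimes S(gx)\,dg$.

Let $X=\sqrt\lambda B\delta^\ell_h+\xi$ be a sample. Since $\lambda\le1$, \eqref{T2noise} gives $\|T_2(X)\|_q\lesssim1$, and $\|X\|_q\lesssim\sqrt{N_\ell}$. For a fixed $y$, the function $g\mapsto\ip{g\xi}y$ belongs to $V_\ell$. So Lemma~\ref{lem:harmonic}(ii) gives
\begin{equation}\label{sup}
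\big\|\sup_g|\ip{g\xi}y|\big\|_q\lesssim\|y\| .
\end{equation}
Part (i) follows from \eqref{h1}, \eqref{sup} and \eqref{type2}.

Now let $\lambda\le N_\ell^{-1/2}$, and set $\Delta=\hat T-T_B$ and $\Delta'=\hat T'-T_B$. By \eqref{h3} and \eqref{type2}, every fixed invariant $S$ satisfies
\begin{equation}\label{diamond}
\|\Delta\diamond S\|_q\lesssim\tau\big(\|S(X)\|_{2q}+\omega(S)\big).
\end{equation}
First take $S=T_B$. We have $\omega(T_B)\le C\sqrt{N_\ell}$, because $\omega(T)^2=\|\Omega\|$. Also $\|T_B(X)\|\le C\|B^\top X\|_\infty$, and \eqref{sup} bounds the moments of this quantity by $\lesssim\sqrt\lambda N_\ell+\sqrt{N_\ell}\le2N_\ell^{3/4}$. Hence $\|\Delta\diamond T_B\|_q\lesssim\tau N_\ell^{3/4}$, and the same bound holds for $T_B\diamond\Delta'$.

Next take $S=\Delta'$, conditionally on the second batch. By \eqref{h2} and \eqref{type2}, $\|\omega(\Delta')\|_q\lesssim\tau\sqrt{N_\ell}$. For two independent samples $X$ and $X'$, \eqref{sup} gives
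\[
\big\|\sup_g|\ip{gX'}X|\big\|_{4q}\lesssim\lambda N_\ell+\sqrt{N_\ell}\le2\sqrt{N_\ell}.
\]
So \eqref{h1} and \eqref{type2}, applied conditionally on $X$, give $\|\Delta'(X)\|_{2q}\lesssim\tau\sqrt{N_\ell}$. By \eqref{diamond}, $\|\Delta\diamond\Delta'\|_q\lesssim\tau^2\sqrt{N_\ell}$. Adding the three terms proves (ii).

\end{document}
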